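\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[subsection]{Remarks}
\numberwithin{equation}{subsection}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cC{\mathcal C}\def\cI{\mathcal I}\def\cO{\mathcal O}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\kk{\Bbbk}\def\ii{\mathbf i}
\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}\def\si{\sigma}
\def\Si{\Sigma}\def\om{\omega}\def\ze{\zeta}\def\la{\lambda}
\def\cq{{/\!\!/}}
\let\on=\operatorname

\title[Lifting over invariants with a single power substitution]
{Lifting quasianalytic mappings over invariants\\ with a single power substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

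\begin{abstract}
Let $V$ be a representation of a complex reductive group $G$. We show that a quasianalytic mapping into $V\cq G$ lifts locally to $V$ after one sequence of global blow-ups followed by one substitution $x_i\mapsto\pm x_i^\ga$, where $\ga$ depends only on the representation. Above an explicit threshold, which is sharp, we determine exactly which $\ga$ have this property in each dimension: certain commuting elements of isotropy groups must have their $\ga$-th powers in a torus. For tuples of at least two $\nu\times\nu$ matrices and at least two parameters, the exponents are precisely the $\ga\ge\nu$ whose square is divisible by $1,\dots,\nu$. For real representations of compact groups global blow-ups suffice, and piecewise Lipschitz lifts exist without the assumption of polarity. This answers a question of Rainer.
\end{abstract}

\maketitle

\section{Introduction}

Consider a rational representation $\rho:G\to\on{GL}(V)$ of a complex reductive group and homogeneous generators $\si_1,\dots,\si_n$ of $\C[V]^G$, of maximal degree $d$. The image $Y=\si(V)\subseteq\C^n$ of $\si=(\si_1,\dots,\si_n)$ is the quotient $V\cq G$. A \emph{lift} of a mapping $f$ into $Y$ is a mapping $\bar f$ into $V$ with $\si\circ\bar f=f$, all of whose values have closed orbits.

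Let $\cC$ be a quasianalytic class admitting resolution of singularities (see \ref{class}). If $\cC$ contains the real analytic functions, Rainer \cite[4.6]{R} proved that a $\cC$-mapping into $Y$ acquires $\cC$-lifts after finitely many local blow-ups and local power substitutions
\[
\psi_{\ga,\ep}(x)=((-1)^{\ep_1}x_1^{\ga_1},\dots,(-1)^{\ep_q}x_q^{\ga_q}),\qquad \ep\in\{0,1\}^q .
\]
In that theorem the two operations alternate, the centers are defined only locally, and the exponents are produced along the way from the given mapping.

Here we use only one substitution, with $\ga_1=\dots=\ga_q=\ga$. Call a positive integer $\ga$ \emph{$q$-admissible} if, for each $\cC$-mapping $f:M\to Y$ on a connected $\cC$-manifold of dimension $q$ and each compact $Q\subseteq M$, there are
\begin{enumerate}
\item a neighborhood $W$ of $Q$ and a finite composite $\pi:W'\to W$ of (global) blow-ups with smooth closed nowhere dense centers, and
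\item for each point of $W'$, a chart centered there in which $f\circ\pi\circ\psi_{\ga,\ep}$ has a $\cC$-lift near $0$, for all $\ep$.
\end{enumerate}
Theorem \ref{main} shows that admissible exponents exist, even independently of $q$. The mapping $\pi$ principalizes the pull-back of one algebraic ideal, and it is an isomorphism wherever $f$ stays in its generic Luna stratum. The class $\cC$ need not contain the analytic functions. Since finitely many charts cover the preimage of a compact set, this contains \cite[4.6]{R}.

Our principal result identifies the admissible exponents. In \ref{toral} we define \emph{$q$-toral} integers, by a condition on the isotropy groups alone, and two constants $\de\le d$ and $r$; the latter is a covering radius computed from the weights of $V$. By theorems \ref{main} and \ref{nec}, every $q$-admissible integer is $q$-toral, and
\[
\text{for }\ga>\de r:\qquad \ga\text{ is $q$-admissible}\iff\ga\text{ is $q$-toral}.
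\]
For $\on{GL}_\nu$ acting on tuples of matrices this determines all admissible exponents (theorem \ref{matrices}). That example shows that the threshold $\de r$ cannot be lowered in general, and that an exponent which suffices for all curves may fail for surfaces. For an arbitrary representation we do not decide which of the finitely many toral $\ga\le\de r$ are admissible; see \ref{rem}.

For an orthogonal representation of a compact Lie group the global blow-ups alone give local $\cC$-lifts (theorem \ref{real}). From the form of these lifts we deduce in theorem \ref{lip} that $f$ itself has a piecewise Lipschitz lift. This was proved for polar representations in \cite[Section 7]{R}, where the general case was left open.

Let us mention the closest other work. For the roots of polynomials, global blow-ups and one power substitution suffice by the Abhyankar--Jung theorem, whose quasianalytic version is due to Parusi\'nski and Rond \cite{PRo}. For hyperbolic polynomials and normal matrices with analytic coefficients see \cite{KP} and \cite{Gr}. Lifting of curves after ramification is treated in \cite{LMR} and, for good moduli spaces over discrete valuation rings, in \cite{BIS}. The monomialization theorem of \cite{BB} applies to general quasianalytic morphisms, but uses local blow-ups and power substitutions. Sobolev lifts under finite differentiability, for finite groups and polar representations, are obtained in \cite{PR21}; we do not address that problem. We know of no earlier determination of the exponents for general reductive groups.

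Several ideas of the proof are borrowed. The alternation of slices and rescaling comes from \cite{LMR,R}, and it is a local counterpart of Kirwan's partial desingularization \cite{Ki}. Resolving the universal problem first follows the treatment of polynomials in \cite{PR16}. Non-toral abelian subgroups were used as obstructions to splitting torsors by Reichstein and Youssin \cite{RY}, and our fixed point argument in section \ref{sec:adm} is modeled on this and on the theory of loop torsors of Gille and Pianzola \cite{GP}.

\subsection*{Notation}
For $s=(s_1,\dots,s_p)$ and a number $e$ we put $s^e=(s_1^e,\dots,s_p^e)$. For a multi-index $\alpha$, $s^\alpha$ is the usual monomial. We write $\ii=\sqrt{-1}$. Identity components, centralizers and normalizers are denoted by $L^0$, $Z_L(\cdot)$ and $N_L(\cdot)$, and Lie algebras by gothic letters.

\section{The setting}

We keep the notation of the introduction, put $d_j=\deg\si_j$, and assume $\dim Y>0$. An \emph{isotropy group} will always mean the stabilizer $G_v$ of a vector with closed orbit. Such groups are reductive.

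\subsection{Luna's slice theorem}\label{slice}
Cf.\ \cite{Lu,PV}; the ground field may be any algebraically closed field of characteristic $0$. Let $Gv$ be closed, $L=G_v$, and let $N$ be an $L$-stable complement of $\fg v$ in $V$, the \emph{slice representation}. Then $0\in N$ has an affine saturated open neighborhood $S$ such that
\[
G\times_LS\to V,\quad [g,w]\mapsto g(v+w),\qquad\text{and}\qquad S\cq L\to Y
\]
are \'etale and identify $G\times_LS$ with $V\times_Y(S\cq L)$. In particular, for $w\in S$ we have $G_{v+w}=L_w$, and $G(v+w)$ is closed if and only if $Lw$ is.

Let $E\subseteq G$ contain $L$ with finite index. Embed $G$ in a matrix algebra, and let $P$ be a linear projection of that algebra onto $\mathfrak l$ which commutes with conjugation by $E$. Then $B=\{g\in G:P(g-1)=0\}$ is stable under conjugation by $E$, and
\begin{equation}\label{transv}
B\times(v+N)\to V,\quad(b,w)\mapsto bw,\qquad\text{is \'etale at }(1,v).
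\end{equation}

\subsection{Luna's stratification}\label{strat}
Cf.\ \cite{Lu,PV}. The closed orbits with stabilizer conjugate to a given isotropy group $H$ form a smooth irreducible locally closed subvariety of $Y$, a \emph{stratum}. There are finitely many strata. The boundary of the stratum of $H$ consists of the strata of the isotropy groups $L\supsetneq H$. The set $V_{\langle H\rangle}$ of vectors with closed orbit and stabilizer $H$ is Zariski open in $V^H$. The union of the closed orbits is therefore constructible.

\subsection{Minimal vectors}\label{KN}
Cf.\ \cite{KN,PV}. Fix a maximal compact subgroup $K\subseteq G$ and a $K$-invariant Hermitian product on $V$. A vector $v$ is \emph{minimal} if $v\perp\fg v$. An orbit contains minimal vectors if and only if it is closed, and then they form a single $K$-orbit. For minimal $v$ the group $K_v$ is maximal compact in $G_v$. Hence $(\fg v)^\perp$ is a slice representation which inherits data of the same kind.

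\subsection{Toral exponents}\label{toral}
A \emph{$q$-chain} consists of isotropy groups $H\subseteq L_1\subseteq\dots\subseteq L_q$ and elements $g_i\in L_i$, $1\le i\le q$, such that each $g_i$ normalizes $H,L_1,\dots,L_q$, and the classes of the $g_i$ in $N_G(H)/H$ commute and have finite order. We call $\ga$ \emph{$q$-toral} if for every $q$-chain there is a torus $T\subseteq G$ such that
\begin{equation}\label{eq:toral}
g_i^\ga H\text{ contains an element of finite order of }(T\cap L_i)^0,\qquad 1\le i\le q.
\end{equation}

Let $\de$ be the largest order of a root of unity $\ze$ for which $gw=\ze w$, where $(L,N)$ is a slice representation, $g\in L$ is semisimple, and $0\ne w\in N$ has a closed $L$-orbit. Then $\de\le d$. Indeed, the polynomial curve $t\mapsto\si(v+tw)$ has degree at most $d$, is non-constant by \ref{slice}, and is invariant under $t\mapsto\ze t$. Put
\[
\ga_0=\on{lcm}(1,\dots,\de)^{\dim Y}.
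\]

For a maximal torus $T$ consider the finitely many subtori $(\bigcap_{\om\in\Omega}\ker\om)^0$, where $\Omega$ is a set of weights of $V$. The tori $(T\cap L)^0$, for isotropy groups $L$, are among them. Let $r$ be the least number such that each element of finite order of each of these subtori has the form $\exp(2\pi\ii\xi)$, where $\xi$ is a rational cocharacter of that subtorus and $|\om(\xi)|\le r$ for all weights $\om$ of $V$. It is finite and independent of $T$.

\begin{lemma}\label{torus}
Let $L_1\subseteq\dots\subseteq L_q$ be algebraic subgroups of $G$, and let $c_1,\dots,c_q$ be elements of finite order with $c_i\in Z_i:=Z_{L_i}(c_{i+1},\dots,c_q)^0$. Then there is a torus $T$ with $c_i\in(T\cap L_i)^0$ for all $i$.
\end{lemma}

\begin{proof}
We construct tori $1=T_0\subseteq T_1\subseteq\dots\subseteq T_q=T$ with $c_i\in T_i\subseteq Z_i$. The torus $T_{i-1}$ lies in $Z_i$ and commutes with $c_i$. Its centralizer in $Z_i$ is connected, so it has a maximal torus $T_i$ containing $c_i$. This torus contains the central torus $T_{i-1}$.
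\end{proof}

\subsection{Classes that admit resolution of singularities}\label{class}
As in \cite[Section 3]{BM04}, $\cC$ is a class of algebras of real $C^\infty$-functions which contains the polynomials, is quasianalytic, and is closed under composition, derivation, division by a coordinate, and local inversion of mappings. Complex valued functions are of class $\cC$ if their real and imaginary parts are. We need three facts.

(a) A factor of a monomial in the local ring of complex valued $\cC$-germs is a monomial times a unit \cite[4.3]{R}.

(b) A \emph{Nash germ} is a holomorphic germ whose components are algebraic over the polynomials. By the Artin--Mazur theorem \cite[8.4.4]{BCR}, its real and imaginary parts arise from polynomial equations by the implicit function theorem. So they are of class $\cC$.

(c) Let finitely many complex valued $\cC$-functions, not all zero, be given on a connected $\cC$-manifold $M$, and let $Q\subseteq M$ be compact. Then there are a neighborhood $W$ of $Q$ and a finite composite $\pi:W'\to W$ of blow-ups, with smooth closed centers lying over the common zero set, such that near each point of $W'$ the ideal of the pulled back functions is generated by one monomial in suitable coordinates. This is \cite[5.9]{BM04} (see also \cite[1.10]{BM97}), applied to the ideal of the real and imaginary parts.

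\section{Normal lifts}

We single out a class of lifts which are unique up to a constant element of $K$. Their monodromy is therefore constant as well.

\subsection{Normal germs}\label{normal}
A Nash germ $u:(\C^p,0)\to V$ is \emph{normal} if
\begin{equation}\label{eq:normal}
u=u_0+m_1\bigl(u_1+m_2(u_2+\dots+m_\ell u_\ell)\bigr),\qquad\ell\ge0,
\end{equation}
where the $m_k$ are non-constant monomials and the Nash germs $u_k$ satisfy the following. Start with $G_{-1}=G$ and $V_0=V$. For $0\le k\le\ell$, the vector $v_k=u_k(0)$ lies in $V_k$, is minimal for $G_{k-1}$, and is non-zero if $k\ge1$. Put $G_k=(G_{k-1})_{v_k}$ and decompose orthogonally
\begin{equation}\label{eq:dec}
V_k=\fg_{k-1}v_k\oplus A_k\oplus V_{k+1},
\end{equation}
where $A_k$ is the space of $G_k$-fixed vectors orthogonal to $\fg_{k-1}v_k$. Then $u_k$ is required to take its values in $A_k$.

All these data are determined by $u$. Since $V_{k+1}^{G_k}=0$, we have $G_0\supsetneq\dots\supsetneq G_\ell$. The tail $u^{(k)}=u_k+m_{k+1}(u_{k+1}+\cdots)$ is normal for $(G_{k-1},V_k)$. Normality is preserved by the action of $K$ and by multiplication with a non-vanishing scalar Nash germ.

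\begin{lemma}\label{orbits}
Let $u$ be normal.
\begin{enumerate}
\item For $s$ near $0$ the orbit of $u(s)$ is closed, and its stabilizer is $G_k$, where $k\le\ell$ is maximal with $m_1(s)\cdots m_k(s)\ne0$.
\item Each $G_k$, $k\ge0$, is an isotropy group with slice representation $A_0\oplus\dots\oplus A_k\oplus V_{k+1}$. Moreover $\ell\le\dim Y$.
\item If $\tilde u$ is normal and $\si\circ\tilde u=\si\circ u$, then $\tilde u=gu$ for some $g\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \ref{slice} by induction on $\ell$.

(2) Apply (1) to the normal germ $v_0+s_1(v_1+\dots+s_kv_k)$. The slice representation is a complement of $\fg/\fg_k\cong\bigoplus_{j\le k}\fg_{j-1}v_j$ in the $G_k$-module $V$, so it is given by \eqref{eq:dec}. Its fixed part has dimension at most $\dim Y$, and $A_j\ne0$ for $j\ge1$.

(3) By \ref{KN} we may assume $\tilde v_0=v_0$. As $S\cq G_0\to Y$ is injective near the origin, $u$ and $\tilde u$ have the same $G_0$-invariants in $A_0\oplus V_1$. Thus $\tilde u_0=u_0$, and the $V_1$-components have the same invariants. Let $P_j$ be homogeneous generators of $\C[V_1]^{G_0}$. If $\ell\ge1$, they do not all vanish at $v_1$, so $\max_j|P_j(m_1u^{(1)})|^{1/\deg P_j}$ is comparable to $|m_1|$. Hence either both $V_1$-components vanish, or $\tilde m_1=m_1$ and the tails have the same invariants. Conclude by induction on $\ell$.
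\end{proof}

The next lemma shows that the existence of normal lifts does not depend on the choice of slices.

\begin{lemma}\label{transfer}
Let $u$ be normal, $v=u(0)$, and $L=G_v$. Let $(\tilde G,\tilde V)$ be a second representation with data as in \ref{KN}, and let $\tilde v\in\tilde V$ have a closed orbit and a stabilizer which is identified with $L$. Let $\Phi:(\C^p\times V,(0,v))\to(\tilde V,\tilde v)$ be an $L$-equivariant Nash germ whose differential in the second variable induces an isomorphism $V/\fg v\to\tilde V/\tilde\fg\tilde v$. Then some normal germ in $\tilde V$ has the same invariants as $\Phi(s,u(s))$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. After a translation by an element of $\tilde G$, the vector $\tilde v$ is minimal. Write $(\tilde\fg\tilde v)^\perp=\tilde A_0\oplus\tilde V_1$ as in \eqref{eq:dec}. Inverting \eqref{transv} gives an $L$-equivariant Nash retraction of $(\tilde V,\tilde v)$ onto this subspace which preserves $\tilde G$-orbits. So we may assume $\Phi=\Phi_0+\Phi_1$ with values in $\tilde A_0\oplus\tilde V_1$. By equivariance, $\Phi_1(s,u_0(s))\in\tilde V_1^L=0$. This settles the case $\ell=0$.

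If $\ell\ge1$, then
\[
\Phi'(s,w)=\Phi_1\bigl(s,u_0(s)+m_1(s)w\bigr)/m_1(s)
\]
is Nash near $\{0\}\times V_1$ and $L$-equivariant, and $\Phi'(0,\cdot)$ is a linear isomorphism $V_1\to\tilde V_1$. The induction hypothesis applies to $u^{(1)}$ and the germ of $\Phi'$ at $(0,v_1)$. It gives a normal germ $\tilde u'$ for $(L,\tilde V_1)$ with the invariants of $\Phi'(s,u^{(1)}(s))$; in particular $\tilde u'(0)\ne0$. The required germ is $\Phi_0(s,u(s))+m_1(s)\tilde u'(s)$.
\end{proof}

\section{Lifting $\cC$-mappings after global desingularization}

We first solve the problem for Nash germs, by means of an ideal attached to each stratum.

\subsection{Monomialization and norms}\label{norm}
A holomorphic germ, or a $\cC$-germ, $F$ into an affine variety \emph{monomializes} an ideal $I$ if $F^*I$ is generated by a single monomial (possibly $1$). In a local domain, the factors of a non-zero principal ideal are invertible, hence principal, and any set of generators of a principal ideal contains a generator. So if $F$ monomializes a product of ideals, it monomializes each factor.

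Let a finite group $\Gamma$ act on a ring $R$, and let $I=(h_1,\dots,h_k)\subseteq R$. Let $\on{Nm}(I)\subseteq R^\Gamma$ be generated by the coefficients of the polynomial $\prod_{a\in\Gamma}\sum_i(ah_i)X_i$. By Kronecker's theorem on the coefficients of a product, $\prod_{a\in\Gamma}aI$ is integral over its subideal $\on{Nm}(I)R$. In particular the two have the same zeros. Suppose that $R\to\cO$ is a homomorphism to a normal local domain and that $\on{Nm}(I)\cO$ is principal and non-zero. Then this ideal is integrally closed, so it equals $\prod_a(aI)\cO$. Consequently $I\cO$ is principal, and it contains $\on{Nm}(I)\cO$.

\begin{lemma}\label{descent}
Let $\phi:Z\to X$ be a dominant quasi-finite morphism of irreducible affine varieties, and let $\Si\subseteq X$ be smooth, open and dense. Let $I\subseteq\C[Z]$ be an ideal without zeros over $\Si$. There is an ideal $J\subseteq\C[X]$ without zeros in $\Si$ such that a holomorphic germ $F:(\C^p,0)\to Z$ monomializes $I$ whenever $\phi\circ F$ monomializes $J$.
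\end{lemma}

\begin{proof}
By Zariski's main theorem, $Z$ is open in an irreducible variety $\bar Z$ finite over $X$. The ideal $I\cap\C[\bar Z]$ generates $I$ and contains a power of the ideal of $X\setminus\Si$. So we may assume that $\phi$ is finite. Let $R$ be the integral closure of $\C[X]$ in a finite Galois extension of $\C(X)$ containing $\C(Z)$, with group $\Gamma$. Then $R^\Gamma$ is the normalization of $\C[X]$. With $\mathfrak c$ the conductor, $J=\mathfrak c\on{Nm}(IR)$ is an ideal of $\C[X]$ without zeros in $\Si$.

The homomorphism $F^*:\C[Z]\to\C\{s\}$ extends to $R\to\cO$, where $\cO$ is the integral closure of $\C\{s\}$ in a finite extension of its fraction field. The ring $\cO$ is local, since $\C\{s\}$ is henselian. If $(\phi\circ F)^*J=(s^\alpha)$, then by \ref{norm} there is $h\in I$ such that $F^*h$ divides $s^\alpha$ and all of $F^*I$ in $\cO$. As $\C\{s\}$ is normal, the same holds in $\C\{s\}$.
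\end{proof}

Call a Nash germ $F:(\C^p,0)\to Y$ \emph{good} if $F(s^e)$ has a normal lift for some integer $e\ge1$.

\begin{proposition}\label{ideal}
Let $\Si$ be a stratum with closure $X$. There is an ideal $I_\Si\subseteq\C[X]$ with zero set $X\setminus\Si$ such that every Nash germ into $X$ which monomializes $I_\Si$ is good.
\end{proposition}

\begin{proof}
Let $\mathfrak b$ be the ideal of $X\setminus\Si$. Since we may multiply by $\mathfrak b$, it is enough to find a suitable ideal without zeros in $\Si$. By induction assume the statement for all representations of proper reductive subgroups of $G$. Adding a germ with values in $V^G$ preserves normality, so we may split off $V^G$ and assume $V^G=0$. The case $\Si=\{0\}$ is trivial; thus let $0\in X\setminus\Si$.

\emph{Step 1: there is an ideal $J$ without zeros in $\Si$ which works for germs with $F(0)\ne0$.} Cover $Y\setminus\{0\}$ by the images of finitely many \'etale morphisms $\phi:S\cq L\to Y$ as in \ref{slice}, with $L=G_v\ne G$. The set $\phi^{-1}(\Si)$ is the union of the traces on $S\cq L$ of those strata $\Si'$ of $N\cq L$ whose isotropy groups are $G$-conjugate to those of $\Si$. By \ref{strat} each trace is closed in $\phi^{-1}(\Si)$, hence also open. So lemma \ref{descent} applies to $Z=\overline{\Si'}\cap(S\cq L)\to X$ and $I_{\Si'}$. Let $J$ be the product of $\mathfrak b$ and all ideals obtained in this way.

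Let $F$ monomialize $J$ and $F(0)\ne0$. Then $F$ is generically in $\Si$, so $F=\phi\circ F'$ for a Nash germ $F'$ into one of the varieties $Z$. This germ monomializes $I_{\Si'}$. Hence some $F'(s^e)$ has a normal lift $u$ for $(L,N)$, and $u(0)\in S$. By \ref{slice}, lemma \ref{transfer} applies to $u$ and $\Phi(s,w)=v+w$. So $F$ is good.

\emph{Step 2: homogenization.} The action $t\cdot y=(t^{d_j}y_j)_j$ of $\C^*$ preserves $X$ and $\Si$. For each $j$ with $y_j\not\equiv0$ on $X$, the $d_j$-th roots of unity act on $R_j=\C[X]/(y_j-1)$. Their invariants are represented by homogeneous elements of $\C[X]$ of any sufficiently large degree $a$ divisible by $d_j$. Let $I_j\subseteq\C[X]$ be generated by such representatives of generators of $\on{Nm}(JR_j)$, together with the powers of degree $a$ of a set of homogeneous generators of $\mathfrak b$. If $a$ is sufficiently large and divisible, then $I_j$ is generated in the single degree $a$, has no zeros in $\Si$, and, by the Nullstellensatz,
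\[
I_jR_j=\on{Nm}(JR_j)R_j .
\]
Put $D=d_1\cdots d_n$ and $I=(y_1^{D/d_1},\dots,y_n^{D/d_n})\prod_jI_j$.

Let $F$ monomialize $I$, and let $s^\alpha$ generate the pull-back of the first factor. Then
\[
F(s^D)=(c(s)s^\alpha)\cdot F'(s),
\]
where $c$ is a Nash unit and $F'$ is a Nash germ into $X$ with $F'_j=1$ for some $j$. As $I_j$ is generated in one degree, $F'$ monomializes $I_j$, and hence $J$, by \ref{norm}. By step 1, some $F'(s^e)$ has a normal lift $u$, and $u(0)\ne0$. Then $c(s^e)s^{e\alpha}u(s)$ is a normal lift of $F(s^{De})$.
\end{proof}

\subsection{Monodromy}\label{mono}
Let $F(x,z)$, with $(x,z)\in\C^q\times\C^{p-q}$, be a Nash germ into $X$ such that $F^*I_\Si$ is generated by a monomial in $x$ alone. Let $u$ be a normal lift of $F(s^e)$, written as in \eqref{eq:normal}. Put $H=G_\ell$ and $\ze=\exp(2\pi\ii/e)$. Let $\theta_i$ multiply $s_i$ by $\ze$, and let $b_{ik}$ be the exponent of $s_i$ in $m_1\cdots m_k$.

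The germ $u\circ\theta_i$ is normal, with the same groups $G_k$ and with vectors $\ze^{b_{ik}}v_k$. By lemma \ref{orbits}(3) there are $g_i\in K$ with
\begin{equation}\label{eq:mono}
u\circ\theta_i=g_iu,\qquad g_iv_k=\ze^{b_{ik}}v_k\quad(0\le k\le\ell).
\end{equation}
Since $G_k$ is the common stabilizer of $v_0,\dots,v_k$, the $g_i$ normalize all $G_k$, and modulo $H$ they commute and have finite order. Let $k(i)$ be the largest $k$ with $b_{ik}=0$, and put $L_i=G_{k(i)}$. Then $g_i\in L_i$, and $L_i$ is the generic stabilizer of $u$ along $\{s_i=0\}$.

For $i>q$ the generic point of $\{s_i=0\}$ is mapped to $\Si$. So $L_i=H$, $k(i)=\ell$, and $u\circ\theta_i=u$. From now on we regard $u$ as a Nash germ in $(s,z)$, $s\in\C^q$, which lifts $F(s^e,z)$. The $m_k$ are monomials in $s$. After renumbering the variables, $H,L_1,\dots,L_q$ and $g_1,\dots,g_q$ form a $q$-chain.

If $k=k(i)<\ell$ and $b=b_{i,k+1}$, then $\ze^b$ has order at most $\de$, by \eqref{eq:mono} and lemma \ref{orbits}(2). As $b>0$, this gives $b\ge e/\de$. So in all cases
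\begin{equation}\label{eq:order}
\text{$u$ has values in $V^{L_i}$ modulo $s_i^{b}$, for some integer $b\ge e/\de$.}
\end{equation}
In the same way, if a power of $g_i$ lies in $G_k$ and $k<\ell$, then its $\on{lcm}(1,\dots,\de)$-th power lies in $G_{k+1}$. Hence $g_i^{\ga_0}\in H$.

\begin{proposition}[Removing the monodromy]\label{untwist}
Let $F$ be as in \ref{mono}. Assume that $\ga_0$ divides $\ga$, or that $\ga$ is $q$-toral and $\ga>\de r$. Then $F(y^\ga,z)$ has a Nash lift.
\end{proposition}

\begin{proof}
There are a maximal torus $T$ and rational cocharacters $\xi_i$ of $(T\cap L_i)^0$ with $\exp(2\pi\ii\xi_i)\in g_i^\ga H$ and $|\om(\xi_i)|<\ga/\de$ for all weights $\om$. In the first case take $\xi_i=0$; in the second use \eqref{eq:toral} and the definition of $r$. For $y_1\cdots y_q\ne0$ put
\[
w(y,z)=\exp\Bigl(-\sum_i\xi_i\log y_i\Bigr)\,u(y^{\ga/e},z).
\]
If $\log y_i$ increases by $2\pi\ii$, then $u$ is replaced by $g_i^\ga u=\exp(2\pi\ii\xi_i)u$. So $w$ is single valued. Its component of weight $\om$ is
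\[
w_\om=u_\om(y^{\ga/e},z)\prod_iy_i^{-\om(\xi_i)} .
\]
If $\om(\xi_i)\ne0$, the vectors of $V^{L_i}$ have no $\om$-component. Then, by \eqref{eq:order}, all exponents of $y_i$ in $w_\om$ are at least $\ga/\de-|\om(\xi_i)|>0$. Hence $w$ extends to a Nash germ, and $\si\circ w=F(y^\ga,z)$.

At a given point let $\Delta=\{i:y_i=0\}$. If $\om(\xi_i)\ne0$ for some $i\in\Delta$, then $w_\om$ and $u_\om$ both vanish there. So at this point $w=\exp(-\sum_{i\notin\Delta}\xi_i\log y_i)\,u$, which has a closed orbit by lemma \ref{orbits}(1).
\end{proof}

\begin{lemma}[Reduction to Nash germs]\label{reduction}
There is an ideal $\cI_\Si\subseteq\C[X]$ with zero set $X\setminus\Si$ such that every $\cC$-germ $f:(\R^q,0)\to X$ which monomializes $\cI_\Si$ has the form $f(x)=F(x,z(x))$, where $F$ is as in \ref{mono} and $z$ is a $\cC$-germ with $z(0)=0$.
\end{lemma}

\begin{proof}
By Hironaka's theorem \cite{Hi} there is a composite $\mu:\tilde X\to X$ of blow-ups with centers over $X\setminus\Si$ such that $\tilde X$ is smooth and $\mu^*I_\Si$ defines a divisor with simple normal crossings support. By \cite[5.1.4]{RG}, $\mu$ is the blow-up of a single ideal $I'$ without zeros in $\Si$. So it is also the blow-up of $\cI_\Si:=I'I_\Si=(h_0,\dots,h_k)$. Thus $\tilde X$ is the closure in $X\times\mathbb P^k$ of the graph of $[h_0:\dots:h_k]$.

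Let $f$ monomialize $\cI_\Si$. Dividing the $h_i\circ f$ by the monomial, we obtain a $\cC$-germ $\tilde f$ into $\tilde X$ with $\mu\circ\tilde f=f$. Choose regular local coordinates $\eta=(\eta_j)$ centered at $\tilde f(0)$ with $\mu^*\cI_\Si=(\eta^\beta)$. By \ref{class}(a), $\eta_j\circ\tilde f=x^{\alpha_j}c_j(x)$, where $c_j(0)\ne0$ if $\beta_j>0$, and where we take $\alpha_j=0$ if $\beta_j=0$. Put $z_j(x)=c_j(x)-c_j(0)$ and
\[
F(x,z)=\mu\circ\eta^{-1}\bigl((x^{\alpha_j}(c_j(0)+z_j))_j\bigr).\qedhere
\]
\end{proof}

Let $f:M\to Y$ be a $\cC$-mapping on a connected $\cC$-manifold. By quasianalyticity the Zariski closure of $f(M)$ is irreducible. So there is a unique stratum $\Si$ which meets $f(M)$ and whose closure contains $f(M)$. The set $S_f=M\setminus f^{-1}(\Si)$ is closed and nowhere dense.

\begin{theorem}[$\cC$-lifting after global desingularization]\label{main}
Let $M$ be a connected $\cC$-manifold of dimension $q$, $f:M\to Y$ a $\cC$-mapping, and $Q\subseteq M$ compact. There are a neighborhood $W$ of $Q$ and a finite composite $\pi:W'\to W$ of blow-ups, with smooth closed centers lying over $S_f$, such that each point of $W'$ is the origin of a chart with the following property. Whenever
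\begin{enumerate}
\item $\ga$ is a multiple of $\ga_0$, or
\item $\ga$ is $q$-toral and $\ga>\de r$,
\end{enumerate}
the mapping $f\circ\pi\circ\psi_{\ga,\ep}$ has a $\cC$-lift near $0$, for every $\ep\in\{0,1\}^q$. In particular, all these $\ga$ are $q$-admissible.
\end{theorem}

\begin{proof}
Apply \ref{class}(c) to the pull-backs by $f$ of generators of $\cI_\Si$. In the resulting charts $f\circ\pi(x)=F(x,z(x))$, by lemma \ref{reduction}. Let $w$ be the Nash lift of $F(y^\ga,z)$ from proposition \ref{untwist}, and choose $a_i\in\C$ with $a_i^\ga=(-1)^{\ep_i}$. Then
\[
x\mapsto w\bigl(a_1x_1,\dots,a_qx_q,\,z(\psi_{\ga,\ep}(x))\bigr)
\]
lifts $f\circ\pi\circ\psi_{\ga,\ep}$, and it is of class $\cC$ by \ref{class}(b).
\end{proof}

\section{The admissible exponents}\label{sec:adm}

We show that no choice of blow-ups can avoid condition \eqref{eq:toral}. The obstruction is detected by a valuation of rank $q$.

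\subsection{Iterated Laurent series}
Put $\kk_q=\C$ and $\kk_{i-1}=\kk_i((t_i))$. The algebraic closure $\bar\kk_i$ is obtained by adjoining all roots of $t_{i+1},\dots,t_q$. Its Galois group is topologically generated by the commuting automorphisms $\tau_j$, $j>i$, where $\tau_j$ multiplies $t_j^{1/e}$ by $\exp(2\pi\ii/e)$ and fixes the roots of the other variables.

The field $\kk_0$ consists of the series with well-ordered support in the lexicographically ordered group $\Z^q$. Let $R$ be its valuation ring and $\mathfrak m$ the maximal ideal. Formal power series can be evaluated at tuples in $\mathfrak m$, compatibly with composition. For $a\in R$ let $a^{[i]}\in\kk_i\subseteq\kk_0$ be obtained by setting $t_1,\dots,t_i$ successively equal to $0$. This operation commutes with evaluation of power series.

\begin{lemma}\label{formal}
Let $\ga$ be $q$-admissible and let $f:\R^q\to Y$ be polynomial. There is $v\in V\otimes R$ with $\si(v)=f(t^\ga)$ such that $v^{[i]}$ has a closed orbit over $\bar\kk_i$, for $0\le i\le q$.
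\end{lemma}

\begin{proof}
A \emph{formal point} of a $\cC$-manifold is given, in a chart centered at some point, by a tuple of series in $\mathfrak m$ with real coefficients. $\cC$-mappings act on formal points through their Taylor series. Formal points lift through blow-ups: among the coordinates defining the center, divide by one of least valuation, and if they all vanish choose any normal direction.

Take $\pi$ as in the definition of admissibility, with $Q=\{0\}$. Then $t^\ga$ lifts to a formal point of $W'$ whose coordinates are series in $t_1^\ga,\dots,t_q^\ga$. Each of them is, up to sign, the $\ga$-th power of a real series in $\mathfrak m$. Hence $t^\ga=\pi\circ\psi_{\ga,\ep}(y)$ for some $\ep$ and some formal point $y$. Let $\bar f$ be a $\cC$-lift of $f\circ\pi\circ\psi_{\ga,\ep}$, and put $v=\bar f(y)$. Then $v^{[i]}=\bar f(y^{[i]})$.

By \ref{strat} there are finitely many polynomials $P_j\in\C[V]$ whose pattern of vanishing at a vector decides whether its orbit is closed, also over algebraically closed extensions of $\C$. After further blow-ups, through which $y^{[i]}$ lifts, each $P_j\circ\bar f$ is zero or a monomial times a unit. Whether it vanishes at a point, formal or ordinary, then depends only on which coordinates of the point vanish. So $v^{[i]}$ has the same pattern as an ordinary value of $\bar f$, and its orbit is closed.
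\end{proof}

\begin{theorem}[Characterization of the exponents]\label{nec}
Every $q$-admissible integer is $q$-toral. Consequently, an integer $\ga>\de r$ is $q$-admissible if and only if it is $q$-toral.
\end{theorem}

\begin{proof}
The second assertion follows from the first and theorem \ref{main}. Let $\ga$ be $q$-admissible and let a $q$-chain be given. Put $L_0=H$, and choose $e$ with $g_j^e\in H$ for all $j$.

\emph{Step 1: a test mapping.} Choose $w_i\in V_{\langle L_i\rangle}$ for $0\le i\le q$, and put $w_{q+1}=0$. The $g_j$ act on $V^{L_i}$ by commuting operators, trivially if $j\le i$. Decompose $w_i-w_{i+1}\in V^{L_i}$ into joint eigenvectors. Multiply each of them by $\prod_{j>i}s_j^{a_j}$, where $1\le a_j\le e$ and $\exp(2\pi\ii a_j/e)$ is the eigenvalue of $g_j$. Let $p(s)$ be the sum of all these terms, for all $i$.

Multiplying $s_j$ by $\exp(2\pi\ii/e)$ turns $p$ into $g_jp$. So $\si(p(s))=f(s^e)$ for a polynomial mapping $f$. The restriction of $p$ to $\{s_1=\dots=s_i=0\}$ has values in $V^{L_i}$, and it equals $w_i$ at $(0,\dots,0,1,\dots,1)$. By \ref{strat}, the vector
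\[
u^{[i]}:=p(0,\dots,0,t_{i+1}^{\ga/e},\dots,t_q^{\ga/e})\in V\otimes\bar\kk_i
\]
has a closed orbit and stabilizer $L_i$. Moreover $\tau_ju^{[i]}=g_j^\ga u^{[i]}$. Let $v$ be given by lemma \ref{formal}. Then $u^{[i]}$ and $v^{[i]}$ have closed orbits and the same invariants, so they are conjugate under $G(\bar\kk_i)$.

\emph{Step 2: a constant cocycle.} Write $u^{[0]}=hv$. Then $\tau_j(h)h^{-1}\in g_j^\ga H(\bar\kk_0)$. So $\tau\mapsto h\tau(h)^{-1}$ is a Galois cocycle in the algebraic group $H'$ generated by $H$ and the $g_j^\ga$. By \cite[Theorem 1.1]{CGR}, a complex linear algebraic group $H'$ has a finite subgroup $\Gamma$ such that $H^1(\kk,\Gamma)\to H^1(\kk,H')$ is surjective for every field $\kk\supseteq\C$. Thus the cocycle takes values in a finite subgroup of $H'(\C)$ after $h$ is multiplied on the left by an element of $H'(\bar\kk_0)$. Changing this element by a constant, we may take it in $H(\bar\kk_0)$. We obtain commuting elements $c_j\in g_j^\ga H$ of finite order such that the following holds for $i=0$:
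\begin{equation}\label{eq:Ai}
u^{[i]}=h_iv^{[i]}\ \text{ for some }h_i\in G(\bar\kk_i)\text{ with }\tau_jh_i=c_jh_i\ \ (j>i).
\end{equation}
We claim that \eqref{eq:Ai} for $i-1$ implies \eqref{eq:Ai} for $i$, and also $c_i\in Z_{L_i}(c_{i+1},\dots,c_q)^0$. By lemma \ref{torus} this proves the theorem. The argument is the same for every $i$. We write it for $i=1$, with $L=L_1$ and $E=L\langle c_1,\dots,c_q\rangle$.

\emph{Step 3: reduction to $L$.} Let $\bar\cO$ be the integral closure of $\kk_1[[t_1]]$ in $\bar\kk_0$. It is a henselian local ring with residue field $\bar\kk_1$. Twist the Galois action by putting $\tau_j^*w=c_j^{-1}\tau_jw$ for vectors and $\tau_j^*g=c_j^{-1}\tau_j(g)c_j$ for group elements. The twisted action fixes $u^{[0]}$ and $u^{[1]}$. It preserves $L$ and the variety $B$ of \ref{slice}. Averaging an $L$-equivariant projection onto $\fg u^{[1]}$, we find a slice $N\subseteq V\otimes\bar\kk_1$ at $u^{[1]}$ which is preserved as well.

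By \eqref{transv} and Hensel's lemma, $u^{[0]}=bw$ for a unique $\bar\cO$-point $(b,w)$ of $B\times(u^{[1]}+N)$ which reduces to $(1,u^{[1]})$. Uniqueness gives $\tau_j^*b=b$. So $h=b^{-1}h_0$ satisfies
\[
hv=w,\qquad\tau_jh=c_jh\quad(1\le j\le q).
\]
Since $v^{[1]}$ is conjugate to $u^{[1]}$, there is likewise $k\in G(\bar\cO)$ such that $w'=kv$ is an $\bar\cO$-point of $u^{[1]}+N$ which reduces to $u^{[1]}$. The points $w-u^{[1]}$ and $w'-u^{[1]}$ of $S$ have the same reduction and the same image in $Y$. By \'etaleness they have the same image in $S\cq L$. As $w=hk^{-1}w'$, the fiber product in \ref{slice} shows that
\[
h=lk\qquad\text{with }l\in L(\bar\kk_0).
\]
Enlarge $e$ so that $c_j^e=1$ and everything is defined over $\kk'((s))$, where $s=t_1^{1/e}$ and $\kk'=\kk_1(t_2^{1/e},\dots,t_q^{1/e})$.

\emph{Step 4: proof of \eqref{eq:Ai}.} The coset $Lk$ is a closed subscheme of $G$ over $\kk'[[s]]$, and it is the closure of its generic fiber $Lh$. So it is stable under $g\mapsto c_j^{-1}\tau_jg$ for $j\ge2$. By Galois descent it defines a torsor over $\kk_1[[s]]$ under the $\kk_1$-form of $L$ given by the $\tau_j^*$, and $h$ is a $\kk_1((s))$-point of this torsor. By Hensel's lemma the torsor is the base change of its special fiber. Now a torsor under a linear algebraic group over a field $\kk$ of characteristic $0$ has a $\kk$-point if it has a $\kk((s))$-point \cite{Fl,FG}. A $\kk_1$-point of the special fiber is an element $h_1\in L(\kk')\,k|_{s=0}$ with $\tau_jh_1=c_jh_1$ for $j\ge2$. This is \eqref{eq:Ai} for $i=1$.

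\emph{Step 5: a fixed point.} Embed $G$ in $\on{GL}_m$. We use the affine Grassmannian of $L$, whose complex points are the lattices $g\,\C[[s]]^m$ with $g\in L(\C((s)))$; see \cite[Sections 1.2, 2.1]{Zh}. Since $L$ is reductive, those of its lattices which lie between $s^a\C[[s]]^m$ and $s^{-a}\C[[s]]^m$ form a projective variety. The points fixed by the $\C^*$-action which rescales $s$ are the lattices $\la(s)\C[[s]]^m$, for cocharacters $\la$ of $L$.

Put $\ze=\exp(2\pi\ii/e)$ and $(\theta\xi)(s)=c_1^{-1}\xi(\ze s)$. For large $a$, let $\mathcal P$ be the closed subvariety of the above projective variety defined by
\[
(\theta-1)\Lambda\subseteq s\Lambda .
\]
It is stable under the commuting actions of $c_1,\dots,c_q$ and of $\C^*$. The lattice $\Lambda=h\,\kk'[[s]]^m=l\,\kk'[[s]]^m$ is a $\kk'$-point of $\mathcal P$, because $\theta$ fixes the columns of $h$. It satisfies $\tau_j\Lambda=c_j\Lambda$ for $j\ge2$. Specialize it along the lexicographic valuation of $\kk'$, on whose residue field $\C$ the $\tau_j$ act trivially. This gives a complex point of $\mathcal P$ fixed by $c_2,\dots,c_q$. The set of such points is projective, so it contains a $\C^*$-fixed point $\Lambda_0=\la(s)\C[[s]]^m$. Being stable under $\theta$, it is also fixed by $c_1$.

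The stabilizer of $\Lambda_0$ in $E$ is $U\rtimes Z_E(\la)$ with $U\subseteq L^0$ unipotent. Each finite subgroup of it is $U$-conjugate to a subgroup of $Z_E(\la)$. Conjugating $\la$ by an element of $U$ does not change $\Lambda_0$, so we may assume that all $c_j$ centralize $\la$. For $\xi\in\C^m$ we then have
\[
(\theta-1)\bigl(\la(s)\xi\bigr)=\la(s)\bigl(c_1^{-1}\la(\ze)-1\bigr)\xi\in s\Lambda_0 .
\]
Hence $c_1=\la(\ze)\in Z_L(c_2,\dots,c_q)^0$, and the claim is proved.
\end{proof}

\begin{theorem}[Matrix invariants]\label{matrices}
Let $\on{GL}_\nu$ act by conjugation on $k$-tuples of complex $\nu\times\nu$ matrices.
\begin{enumerate}
\item If $q=1$ or $k=1$, then $\ga$ is $q$-admissible if and only if $\ga\ge\nu$.
\item If $q,k\ge2$, then $\ga$ is $q$-admissible if and only if $\ga\ge\nu$ and $\on{lcm}(1,\dots,\nu)$ divides $\ga^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
A tuple has a closed orbit if and only if the unital algebra $\mathcal B$ which it generates is semisimple \cite{Ar}. Its stabilizer is the group of units of the commutant of $\mathcal B$.

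\emph{We have $\de r\le\nu-1$.} The subtori in \ref{toral} are groups of block scalar matrices. Any $\nu$ points of $\R/\Z$ lie in an arc of length $1-1/\nu$, so $r\le1-1/\nu$. Suppose that $gwg^{-1}=\ze w$ as in the definition of $\de$, with $\ze$ of order greater than $\nu$. The spectrum of $g$ contains no coset of $\langle\ze\rangle$. So there is an integer function $a$ on it with $a(\ze\mu)=a(\mu)+1$ whenever $\mu$ and $\ze\mu$ are both eigenvalues. The matrices $t^{a(g)}$ are polynomials in $g$, so they lie in $L$, and they multiply $w$ by $t$. This contradicts the closedness of $Lw$. Thus $\de\le\nu$.

\emph{Admissibility implies $\ga\ge\nu$.} Let $f(x)=\si(C(x_1),0,\dots,0)$, where $C(x_1)$ is the companion matrix of $Z^\nu-x_1$. Any composite $\pi$ of blow-ups is a local isomorphism over some point of $\{x_1=0\}$. In a chart centered over that point, $x_1\circ\pi\circ\psi_{\ga,\ep}$ has order exactly $\ga$. A lift vanishes at $0$, so the determinant of its first matrix has order at least $\nu$.

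It remains to find the toral exponents. Let $q,k\ge2$ and $\mu\le\nu$. Take the algebra $\mathcal B$ of block diagonal matrices with an arbitrary block of size $\mu$ and a scalar block of size $\nu-\mu$; it has two generators. Let $H$ be the corresponding isotropy group and $L_i=G$. In the first block let $g_1,g_2$ be matrices of finite order whose commutator is a primitive $\mu$-th root of unity $\ze$, and extend them by the identity. Put $g_i=1$ for $i>2$. Any elements of $g_1^\ga H$ and $g_2^\ga H$ have commutator $\ze^{\ga^2}$ in the first block. So $\mu$ divides $\ga^2$ if $\ga$ is $q$-toral.

Conversely, assume that $q=1$, or $k=1$, or $\on{lcm}(1,\dots,\nu)\mid\ga^2$. Let a $q$-chain be given, and let $\mathcal B$ be the commutant of $H$. Through the $g_i$, the group $\Z^q$ acts on $\mathcal B$ with finite image. Let $\on{End}(\C^\mu)$ be a simple factor of $\mathcal B$ and $\Gamma$ its stabilizer in $\ga\Z^q$. We claim that $\Gamma\to\on{PGL}_\mu$ lifts to $\on{SL}_\mu$. This is clear if $q=1$, and if $k=1$ then $\mu=1$. In the remaining case let $\ga a,\ga b\in\Gamma$, and let $\Z^2$ act through $a,b\in\Z^q$. The stabilizer $\Gamma'\subseteq\Z^2$ of the factor has an index $\iota$ with $\iota\mu\le\nu$, and it contains $\ga\Z^2$ with index $\ga^2/\iota$. Commutators of lifts define an alternating bicharacter of $\Gamma'$ with values in the $\mu$-th roots of unity. Since $\mu$ divides $\ga^2/\iota$, it is trivial on $\ga\Z^2$. So lifts of a basis of $\Gamma$ commute, and the claim follows.

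Inducing these lifts, one for each orbit of simple factors and with the multiplicity of that factor in $\C^\nu$, we get a representation $\ga\Z^q\to\on{GL}_\nu$ with finite image which induces the given action on $\mathcal B$. Thus there are commuting elements $c_i\in g_i^\ga H$ of finite order. The groups $Z_{L_i}(c_{i+1},\dots,c_q)$ are unit groups of algebras, hence connected. By lemma \ref{torus}, $\ga$ is $q$-toral. Theorem \ref{nec} completes the proof.
\end{proof}

\begin{remarks}\label{rem}
(1) In theorem \ref{matrices}(1) with $\nu\ge2$, the exponent $\nu-1$ is toral but not admissible. So $\de r=\nu-1$ there, and the threshold in theorem \ref{nec} is sharp. If $G$ is finite, then $r=0$, and the admissible $\ga$ are the multiples of the exponent of $\rho(G)$.

(2) For $\ga>\de r$, admissibility does not depend on $\cC$, and it depends on $\ga$ only through $\gcd(\ga,\ga_0)$. Indeed, proposition \ref{untwist} uses \eqref{eq:toral} only for chains with $g_i^{\ga_0}\in H$, and for these the condition depends only on this gcd.

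(3) Below the threshold, arithmetic of another kind appears. Let $\C^*$ act on $\C^2$ with coprime weights $a,-b$, where $a,b>0$. Every $\ga$ is toral. But a lift of $x^\ga$ over $\si(v)=v_1^bv_2^a$ must vanish at $0$, so it exists only if $\ga=ia+jb$ with integers $i,j\ge1$.

(4) The proofs of theorems \ref{main}, \ref{nec} and \ref{matrices} apply also to holomorphic mappings on complex manifolds. The signs $\ep$ are then omitted, and formal points have complex coefficients.
\end{remarks}

\section{Lifting in the real case}

Let a compact Lie group $K$ act orthogonally on a Euclidean space $V_\R$, and let the $\si_j$ generate $\R[V_\R]^K$. Then $\si$ maps $V_\R/K$ homeomorphically onto the closed set $\si(V_\R)$. Let $G$ and $V$ be the complexifications of $K$ and $V_\R$. Real vectors are minimal for the induced Hermitian product. In this section lifts take their values in $V_\R$.

\begin{theorem}[$\cC$-lifting after global desingularization -- real version]\label{real}
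Let $f:M\to\si(V_\R)$ be a $\cC$-mapping, and let $\pi:W'\to W$ be the composite of blow-ups constructed in theorem \ref{main}. Then $f\circ\pi$ has a $\cC$-lift near each point of $W'$.
\end{theorem}

\begin{proof}
Write $f\circ\pi(x)=F(x,z(x))$, and let $u(s,z)$ be as in \ref{mono}. Let $\Omega$ be the germ at $0$ of the set of all $(s,z(x))$ with $x=s^e$ real. We show by induction on $k$ that $V_k$ is defined over $\R$ and that, at each point of $\Omega$, the tail $u^{(k)}$ has the same $G_{k-1}$-invariants as a real vector of $V_k$. For $k=0$ this is the hypothesis.

Assume it for $k$. By \ref{KN} the vector $v_k$ is real, so the decomposition \eqref{eq:dec} is defined over $\R$. Since the invariants embed the real orbit space, the real vector in question can be chosen near $v_k$. By the differentiable slice theorem it can be chosen in $A_k\oplus V_{k+1}$. By \ref{slice} it then has the same $G_k$-invariants as $u^{(k)}$. Hence $u_k$ is real on $\Omega$ and, if $k<\ell$, the vector $m_{k+1}u^{(k+1)}$ has the invariants of a real vector.

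For positive $s_1,\dots,s_q$ we may divide by $m_{k+1}>0$. Letting $s\to0$, we see that $v_{k+1}$ has the invariants of a real vector, which must be non-zero. So $\beta(v_{k+1})>0$, where $\beta$ is the complex quadratic form extending the squared norm of $V_\R$. Now
\[
m_{k+1}^2\,\beta(u^{(k+1)})\ge0\qquad\text{on }\Omega .
\]
Let $s\to0$ with $\arg s_i=\pi/e$ and the other coordinates positive. It follows that the exponent of $s_i$ in $m_{k+1}$ is a multiple of $e$. Thus $m_{k+1}$ is a monomial in $x$, and it is real on $\Omega$. Dividing by it and using continuity, we get the assertion for $k+1$.

So all $b_{ik}$ are multiples of $e$. By \eqref{eq:mono}, $g_i\in H$ and $u\circ\theta_i=u$. Therefore $u$ is a Nash germ in $(x,z)$. Substituting $z=z(x)$ gives a $\cC$-lift, which is real because all $u_k$ and $m_k$ are real on $\Omega$.
\end{proof}

The last theorem says that $f$ has a lift in the class $\mathcal L^\cC$ of \cite[Section 7]{R}, whether or not the representation is polar. Fix a Riemannian metric on $M$.

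\begin{theorem}[Piecewise Lipschitz lifting]\label{lip}
Let $f:M\to\si(V_\R)$ be a $\cC$-mapping, $q=\dim M$, and let $Q\subseteq M$ be compact. There are a neighborhood $W_0$ of $Q$, a closed subset $E\subseteq W_0$ of finite $(q-1)$-dimensional Hausdorff measure, and a bounded lift of $f$ on $W_0$ which is of class $\cC$ and has a bounded derivative on $W_0\setminus E$.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected. By \cite[Theorem 1, Remark 1]{PR16b}, a $C^{d-1,1}$-curve in $\si(V_\R)$ has a Lipschitz lift on each relatively compact subinterval, with a Lipschitz constant bounded in terms of the representation, the intervals, and the $C^{d-1,1}$-norm of the curve. Applied to the lines in a chart, this shows that $f$ is locally Lipschitz for the distance between orbits in $V_\R/K$.

Let $u(x)$ be a local lift of $f\circ\pi$ from the proof of theorem \ref{real}. Its values lie in the space $A$ of real vectors of $A_0\oplus\dots\oplus A_\ell$. Put $\fk_k=\fk\cap\fg_k$. For $\xi\in\fk_{k-1}$ we have $\xi u=m_1\cdots m_k\,\xi u^{(k)}$, and $\fk_\ell$ annihilates $u$. So, off the coordinate hyperplanes, the tangent space $\fk u(x)$ of the orbit is spanned by the vectors $\xi u^{(k)}(x)$, where $0\le k\le\ell$ and $\xi$ runs through a basis of a complement of $\fk_k$ in $\fk_{k-1}$. As $x\to0$ they converge to the vectors $\xi v_k$, which are linearly independent and orthogonal to $A$, by \eqref{eq:dec}. Hence, for small $x$ off the hyperplanes,
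\[
|a|\le2\on{dist}(a,\fk u(x))\qquad\text{for all }a\in A .
\]
For a $C^1$-curve $c$ in $V_\R$, the quotient $\on{dist}(c(t),Kc(0))/|t|$ tends to $\on{dist}(c'(0),\fk c(0))$ as $t\to0$. Since $f$ is locally Lipschitz, we conclude that
\begin{equation}\label{eq:lip}
|du(x)\eta|\le C\,|d\pi(x)\eta|
\end{equation}
for all such $x$ and all tangent vectors $\eta$.

Let $W_0$ be a relatively compact open neighborhood of $Q$ in $W$. Cover $\pi^{-1}(\overline{W_0})$ by finitely many open coordinate cubes $C_j$, so small that lifts $\bar f_j$ satisfying \eqref{eq:lip} exist near their closures. Let $E$ be the intersection of $W_0$ with the image under $\pi$ of the boundaries of the cubes and of the coordinate hyperplanes in them. It is closed, has finite $(q-1)$-dimensional Hausdorff measure, and contains $S_f\cap W_0$. So $\pi$ is a $\cC$-diffeomorphism over $W_0\setminus E$. For $x\in W_0\setminus E$ put $\bar f(x)=\bar f_j(\pi^{-1}(x))$, where $j$ is the least index with $\pi^{-1}(x)\in C_j$. This index is locally constant. Hence $\bar f$ is of class $\cC$ there, and its derivative is bounded by \eqref{eq:lip}. On $E$ choose any lift. As $\si$ is proper on $V_\R$, the lift $\bar f$ is bounded.
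\end{proof}

\end{document}
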